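\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Line bundle cohomology on Calabi--Yau hypersurfaces]{Cohomology of line bundles on toric Calabi--Yau hypersurfaces is not piecewise polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

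\begin{abstract}
Extensive computations have led to the expectation that the cohomology dimensions of line bundles on a Calabi--Yau threefold are piecewise quasi-polynomial on the Picard group, as they are on a toric variety. We show that this is false, even for general anticanonical hypersurfaces in toric fourfolds and for line bundles restricted from the ambient space. In an explicit example we prove that $h^1(X,L^m)=\big(\frac{131}{6}+\frac{2\pi^2}{9}\big)m^3+O(m^2)$. Consequently no algebraic formula gives $h^1(X,L^m)$ for infinitely many $m$, and the generating series has a natural boundary. The same phenomenon occurs on a threefold of Fano type.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of every line bundle on a simplicial projective toric variety can be computed by an algorithm proposed in \cite{BJRR} and proved by Jow \cite{Jow} and by Roschy and Rahn \cite{RR}. In the form given in \cite[Corollary~1.2]{Jow}, it expresses $h^i$ as a finite sum of lattice point counts, weighted by Betti numbers of simplicial complexes. In particular $h^i$ is a piecewise quasi-polynomial function on the Picard group (see \cite{HKP} for the asymptotic version). Here a \emph{quasi-polynomial} is a function which is polynomial on each coset of a subgroup of finite index.

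The algorithm was designed for string compactifications, where the variety of interest is a Calabi--Yau threefold $X$ inside the toric variety. To pass to $X$ one needs the ranks of the maps in the Koszul sequence, which the algorithm does not supply. Nevertheless Constantin and Lukas \cite{CL} found piecewise polynomial formulae for all $h^i$ on several complete intersections in products of projective spaces, and asked how general the pattern is. Klaewer and Schlechter \cite{KS} observed it on hypersurfaces in toric varieties, and proposed a procedure for producing such formulae on arbitrary ones. Further evidence is in \cite{LS,BCL,Wan} and the survey \cite{BCGLR}, and a version in terms of generating functions is in \cite{Con}. The strongest general result that we know of is due to Constantin, Lukas and Sheridan \cite{CLSh}: the function $h^0$ is piecewise quasi-polynomial on the big cone of a variety of Calabi--Yau type, and on the effective cone of a variety of Fano type. The purpose of this article is to show that for higher cohomology the expectation is false.

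We work over $\CC$, in the framework of \cite{Bat}. Let $\Delta$ be a four-dimensional reflexive polytope with polar $\Delta^\circ$. An \emph{MPCP resolution} for $\Delta$ is a simplicial projective toric variety $V$ whose fan refines the face fan of $\Delta^\circ$, and whose ray generators are exactly the boundary lattice points of $\Delta^\circ$. If $f$ is a $\Delta$-regular Laurent polynomial, for instance a general one with Newton polytope $\Delta$, then the closure $X$ of $\{f=0\}$ in $V$ is a smooth anticanonical Calabi--Yau threefold \cite[\S 4.2]{Bat}. We take $\Delta$ to be the Newton polytope of
\begin{equation} \label{e:f}
 f=z+\gamma_0+\frac1z\Big(\frac{1-x}{u}+(1-y)u+\frac{\gamma_1}{x}+\frac{\gamma_2}{y}+\gamma_3\Big),\qquad \gamma_1\gamma_2\ne0 .
\end{equation}
The nine monomials displayed account for all lattice points of $\Delta$, and every Laurent polynomial with Newton polytope $\Delta$ takes this form after rescaling $f$ and the variables $x,y,u,z$.

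\begin{theorem} \label{t:main}
\mbox{}
 \begin{enumerate}[\upshape (a)]
  \item The polytope $\Delta$ is reflexive. There are an MPCP resolution $V$ and a line bundle on $V$ whose restriction $L$ to every $\Delta$-regular Calabi--Yau hypersurface $X\subset V$ satisfies
  \[
   h^1(X,L^m)=\Big(\frac{131}{6}+\frac{2\pi^2}{9}\Big)m^3+O(m^2)\qquad(m\to\infty).
  \]
  \item There are a $\QQ$-factorial projective threefold $Y$ of Fano type, in particular with finitely generated Cox ring, and a line bundle $M$ on $Y$ such that
  \[
   h^1(Y,M^m)=\Big(\frac{131}{12}+\frac{\pi^2}{9}\Big)m^3+O(m^2).
  \]
 \end{enumerate}
\end{theorem}

The known formulae allow regions with curved boundaries \cite{CL}, and also infinitely many cones \cite{BCGLR}. Since our leading coefficient is transcendental, neither freedom helps:

\begin{corollary} \label{c:main}
Let $X$ and $L$ be as in Theorem~\ref{t:main}~(a).
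 \begin{enumerate}[\upshape (a)]
  \item A nonzero polynomial in two variables vanishes at only finitely many of the points $(m,h^1(X,L^m))$, $m\ge1$.
  \item One cannot cover $\Pic(X)$ by finitely many subsets of any shape, or by any family of cones with apex $0$, in such a way that $h^1$ agrees with a quasi-polynomial on each. Moreover $L$ is not in the closure of any open cone on which $h^1$ is a quasi-polynomial.
  \item The unit circle is a natural boundary for $\sum_{m\ge0}h^1(X,L^m)t^m$.
 \end{enumerate}
\end{corollary}

We remark that the dimension is the smallest possible. On a smooth projective surface all the limits of $h^i(L^m)/m^2$ are rational, by Zariski decomposition, Serre duality and Riemann--Roch. On the other hand, the theorem does not contradict the formulae proposed for particular manifolds, and it does not decide the narrower question for complete intersections in products of projective spaces.

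Irrational and transcendental growth of $h^0$ is known on other kinds of varieties \cite{Cut,KLM}, where it comes from the round nef cone of an abelian surface. The mechanism here is different. There is a morphism $X\to Y$ of degree two, and $Y$ carries a $\CC^*$-action. For $0<w<m$, the weight $w$ part of $H^1(Y,M^m)$ is governed by an interpolation problem on four rectangular grids. This is an instance of the four subspace problem of Gelfand and Ponarevev type treated in \cite{GP}, and it misses maximal rank by $\rho(w-\rho)$, where $\rho$ is the remainder of $m$ modulo $w$. Summing over $w$ produces $\pi^2$.

The article is arranged as follows. Section~\ref{s:prelim} contains a topological lemma and the solution of the interpolation problem (Proposition~\ref{p:grids}). In Section~\ref{s:toric} we construct the varieties and line bundles. Section~\ref{s:weights} computes $H^1(Y,M^m)$ weight by weight, and Section~\ref{s:proof} completes the proofs.

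\section{Combinatorial and linear algebraic preliminaries} \label{s:prelim}

We first describe the fans to which the simplicial description of toric cohomology will be applied. Put $e=(0,0,1)\in\ZZ^3$, and call the third coordinate of a vector its \emph{height}.

\begin{definition}
A \emph{chain} is a finite nonempty set of vectors in $\ZZ^3$ with the same first two coordinates, ordered by height. A \emph{ladder} consists of a chain over one of $(\pm1,0)$, a chain over one of $(0,\pm1)$, and a sequence of \emph{rungs}. A rung is a pair with one end in each chain. The sequence starts with the two lowest vectors and finishes with the two highest, and at each step exactly one end moves up to the next vector of its chain.
\end{definition}

A ladder defines a simplicial fan supported on the product of a quadrant with $\RR$. Its maximal cones are spanned by two consecutive rungs, by $-e$ and the lowest rung, or by $e$ and the highest rung. Let $\PP$ be the simplicial complex of this fan. As in \cite{Jow}, we write $\PP_{\le I}$ for the subcomplex induced on a set $I$ of vertices.

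\begin{lemma} \label{l:ladder}
Suppose that $I$ contains $\pm e$ and meets each chain in an initial or a final segment. Then every vertex of $\PP_{\le I}$ is connected to $e$ or $-e$, and these two lie in different components if and only if some rung is disjoint from $I$.
\end{lemma}

\begin{proof}
For the first assertion, move along the chain. Removing both ends of a rung separates $e$ from $-e$. Conversely, suppose that each rung has an end in $I$, and choose one. Consecutive rungs lie in a common triangle, so the chosen ends give a path from $-e$ to $e$.
\end{proof}

Next we consider representations of the four subspace quiver $\widetilde D_4$, that is, systems of linear maps $N_s\to N_0$, $1\le s\le 4$. For representations $N,N'$ with dimension vectors $x=(x_0;x_1,\ldots,x_4)$ and $y$ one has
\[
 \dim\Hom(N,N')-\dim\Ext^1(N,N')=\langle x,y\rangle:=x_0y_0-\sum_{s=1}^4x_s(y_0-y_s).
\]
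The form $q(x)=\langle x,x\rangle=\sum_{s=1}^4(x_s-x_0/2)^2$ vanishes exactly on the multiples of $\delta=(2;1,1,1,1)$. Put
\[
 \partial(x)=\langle x,\delta\rangle=-\langle\delta,x\rangle=2x_0-x_1-x_2-x_3-x_4,\qquad \varepsilon=(1;0,0,0,1).
\]
We use two standard facts (\cite{GP}; see \cite[\S\S 7--9]{CB}).
\begin{enumerate}
 \item[(Q1)] The dimension vector of an indecomposable has $q\le1$.
 \item[(Q2)] An indecomposable with $\partial>0$ is preprojective. If $N,N'$ are indecomposable preprojectives, then $\Hom(N,N')=0$ or $\Ext^1(N,N')=0$.
\end{enumerate}
Call a representation of dimension vector $d$ \emph{proper} if $\langle x,d-x\rangle\ge0$ whenever $x$ is the dimension vector of a direct summand.

\begin{lemma} \label{l:split}
A proper representation of dimension vector $d=k\delta+w\varepsilon$, with $k\ge0$ and $w\ge1$, is a direct sum of $w$ indecomposables. Their dimension vectors have the form $n\delta+\varepsilon$ with $|n-k/w|<1$.
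\end{lemma}

\begin{proof}
Let $x$ be the dimension vector of an indecomposable summand. Applying properness to this summand and to its complement gives $\langle x,d\rangle\ge q(x)$ and $\langle d,x\rangle\ge q(x)$. Since $\langle\delta,d\rangle=-w<0$, the vector $x$ is not a multiple of $\delta$, so $q(x)=1$. Thus
\begin{equation} \label{e:ineq}
 k\,\partial(x)+w\langle x,\varepsilon\rangle\ge1,\qquad -k\,\partial(x)+w\langle\varepsilon,x\rangle\ge1,
\end{equation}
where $\langle x,\varepsilon\rangle=x_0-x_1-x_2-x_3$ and $\langle\varepsilon,x\rangle=x_4$. Put $\nu(x)=\langle x,\varepsilon\rangle+\langle\varepsilon,x\rangle$. Adding the inequalities gives $\nu(x)\ge1$, while $2-\nu(x)=q(x-\varepsilon)\ge0$.

If $\nu(x)=2$, then $x=n\delta+\varepsilon$ for some $n$, and $\partial(x)=1$. If $\nu(x)=1$ and $x_4=0$, then $\partial(x)=x_0+1$. If $\nu(x)=1$ and $x_4\ge1$, then $\langle x,\varepsilon\rangle\le0$, and \eqref{e:ineq} forces $\partial(x)\ge1$. So in all cases $\nu(x)\le2\le2\partial(x)$. Both $\nu$ and $\partial$ are additive, and $\nu(d)=2w=2\partial(d)$. Hence every indecomposable summand has $\nu=2$, and there are $w$ of them. For $x=n\delta+\varepsilon$, the inequalities \eqref{e:ineq} say that $|nw-k|<w$.
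\end{proof}

The next lemma is a finite difference version of the Wronskian argument of Eisenbud and Harris \cite{EH}.

\begin{lemma} \label{l:proper}
Let $U$ be the space of polynomials of degree less than $\alpha$ in one variable. Let $I_1,\ldots,I_4$ be pairwise disjoint intervals of integers with $|I_s|\le\alpha$, and let $U_s\subset U$ consist of the polynomials vanishing on $I_s$. Then $(U;U_1,\ldots,U_4)$ and $(U^*;U_1^\perp,\ldots,U_4^\perp)$ are proper.
\end{lemma}

\begin{proof}
A direct summand of the first representation consists of a subspace $T\subset U$, say of dimension $k\ge1$, and the subspaces $T\cap U_s$, say of dimensions $k-c_s$. Here $c_s\le|I_s|$, and the inequality to be proved is
\begin{equation} \label{e:plucker}
 \sum_{s=1}^4(k-c_s)(|I_s|-c_s)\le k(\alpha-k).
\end{equation}
Choose a basis $p_1,\ldots,p_k$ of $T$ with distinct degrees, and put
\[
 D(t)=\det\big(p_i(t+j)\big)_{1\le i\le k,\ 0\le j<k}.
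\]
Replacing the columns by successive differences shows that $D$ has degree exactly $\sum_i\deg p_i-\binom k2$, the leading coefficient being a nonzero multiple of the Vandermonde determinant of the degrees. So $D\ne0$ and $\deg D\le k(\alpha-k)$.

For $n\in\ZZ$, the columns of the matrix at $t=n$ with $n+j\in I_s$ span a space of dimension at most $c_s$. The intervals are disjoint, and a determinant vanishes to order at least the corank. Therefore
\[
 \ord_nD\ge\sum_{s=1}^4\max\big(0,\ |I_s\cap[n,n+k-1]|-c_s\big).
\]
The $s^{\text{th}}$ term counts the subintervals of $I_s$ with $c_s+1$ elements that lie in $[n,n+k-1]$. The interval $I_s$ has $|I_s|-c_s$ subintervals of this size, and each is counted for $k-c_s$ values of $n$. Summing over $n$ gives \eqref{e:plucker}.

Direct summands of the second representation correspond by duality to those of the first. On dimension vectors the correspondence is $x\mapsto x^\perp=(x_0;x_0-x_1,\ldots,x_0-x_4)$, and $\langle x^\perp,y^\perp\rangle=\langle y,x\rangle$. Hence the second representation is proper too.
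\end{proof}

\begin{proposition} \label{p:grids}
Let $0<w<m$, and let $\rho\in[0,w)$ be the remainder of $m$ modulo $w$. Let $I_1,\ldots,I_4$ be pairwise disjoint intervals of integers of sizes $m,m,m,m+w$, and let $J_1,\ldots,J_4$ be pairwise disjoint intervals of sizes $m,m,m,m-w$. Then the polynomials $g(i,j)$ with $\deg_ig<2m+w$ and $\deg_jg<2m-w$ that vanish on $\bigcup_sI_s\times J_s$ form a space of dimension $\rho(w-\rho)$.
\end{proposition}

\begin{proof}
Define $(U;U_s)$ from $2m+w$ and the $I_s$, and $N'=(U';U'_s)$ from $2m-w$ and the $J_s$, as in Lemma~\ref{l:proper}. Put $N=(U^*;U_s^\perp)$. An element of $U\otimes U'=\Hom(U^*,U')$ vanishes on $I_s\times J_s$ if and only if it maps $U_s^\perp$ into $U'_s$. So the space in question is $\Hom(N,N')$.

The dimension vectors of $N$ and $N'$ are $m\delta+w\varepsilon$ and $(m-w)\delta+w\varepsilon$. Write $m=aw+\rho$. By Lemmas~\ref{l:split} and~\ref{l:proper}, $N$ has $w-\rho$ summands with $n=a$ and $\rho$ with $n=a+1$, while $N'$ has $w-\rho$ summands with $n'=a-1$ and $\rho$ with $n'=a$. By (Q2), the homomorphisms from a summand of $N$ to a summand of $N'$ form a space of dimension
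\[
 \max\big(0,\langle n\delta+\varepsilon,n'\delta+\varepsilon\rangle\big)=\max(0,n'-n+1).
\]
Only the pairs with $n=n'=a$ contribute, and each contributes $1$.
\end{proof}

\section{Toric construction} \label{s:toric}

Our reference for toric varieties is \cite{CLS}. We start with the torus with coordinates $x,y,u$. For $v=(v_1,v_2,v_3)$ write $v'=(v_2,v_1,-v_3)$; this is the symmetry $(x,y,u)\mapsto(y,x,1/u)$. Define vectors $a_s,b_s$ and numbers $\psi(a_s),\psi(b_s)$ by the table
\[
\begin{array}{c|cccc}
 s&1&2&3&4\\ \hline
 a_s&(1,0,-2)&(1,0,-1)&(1,0,0)&(1,0,2)\\
 \psi(a_s)&4&2&0&-4\\ \hline
 b_s&(-1,0,1)&(-1,0,0)&(-1,0,-1)&(-1,0,-2)\\
 \psi(b_s)&-5&-3&-1&3
\end{array}
\]
and put $\psi(v')=\psi(v)$ and $\psi(\pm e)=-2$. The four chains $a,b,a',b'$ form four ladders, with the following rungs (for all meaningful $s$):
\[
\begin{array}{llll}
 (a,a')\colon& a_1a'_s,\ a_sa'_1;\qquad&(b,b')\colon& b_4b'_s,\ b_sb'_4;\\
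 (b,a')\colon& b_sa'_s,\ b_sa'_{s+1};\qquad&(a,b')\colon& a_sb'_s,\ a_{s+1}b'_s.
\end{array}
\]
Together they give a complete simplicial fan $\Sigma_0$, whose toric variety $W_0$ maps to $S=\Pj^1\times\Pj^1$ by $(x,y)$. Extend $\psi$ linearly over each cone. On every maximal cone the coefficient of $v_3$ in $\psi$ is $\pm2$ or $\pm4$, so all coefficients are integers. Hence on any fan on whose cones $\psi$ is linear we get a Cartier divisor $D_\psi=\sum_v\psi(v)D_v$, the sum being over primitive ray generators.

The fan $\Sigma_0$ is convenient for computing cohomology, but we also need a projective fan adapted to $\Delta$. Let $P$ be the Newton polytope of the expression in parentheses in \eqref{e:f}, and put
\[
 \varphi(v)=-\min_{p\in P}\langle p,v\rangle=\max\{v_1,\ v_2,\ v_3,\ -v_3,\ v_3-v_1,\ -v_2-v_3\}.
\]
The polar $P^\circ=\{\varphi\le1\}$ is a lattice polytope: its vertices are the four points of $\{0,1\}\times\{-2,1\}\times\{1\}$ and their images under $v\mapsto v'$. Since $\Delta$ is the pyramid over $P\times\{-1\}$ with apex $(0,1)$, we have
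\[
 \Delta^\circ=\{(v,k)\in\RR^3\times\RR\mid -1\le k\le1-\varphi(v)\}.
\]
This is the pyramid over $2P^\circ\times\{-1\}$ with apex $(0,1)$. Thus $\Delta$ is reflexive.

\begin{lemma} \label{l:fan}
There is a projective simplicial fan $\Sigma$ in $\RR^3$ such that:
\begin{enumerate}[\upshape (i)]
 \item both $\varphi$ and $\psi$ are linear on each cone;
 \item $\varphi(v)\in\{1,2\}$ for every primitive ray generator $v$;
 \item the pairs $\{e,a'_1\}$, $\{e,b'_4\}$, $\{-e,a_1\}$, $\{-e,b_4\}$ span cones of $\Sigma$, and all cones containing $e$ or $-e$ are unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=a_1+a'_1=(1,1,0)$. Define $\Sigma_1$ by keeping the ladders $(b,b')$, $(b,a')$, $(a,b')$, and joining $c$ to every cone of $\Sigma_0$ in the boundary of $\{v_1,v_2\ge0\}$. The function $\psi$ is linear on the two cones spanned by $a_1,a'_1$ and one of $\pm e$. Hence it is linear on the cones of $\Sigma_1$.

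To see that $\Sigma_1$ is projective, it suffices to show that it is projective over $S$. We therefore need a function $\theta$, linear on its cones, which is strictly convex over each quadrant. We prescribe the slopes of $\theta$ in the direction $e$ along the edges of the chains. Give the six edges of $b$ and $a'$ the slopes $1,\ldots,6$, in the order in which they occur in the ladder $(b,a')$ from bottom to top. Likewise give the six edges of $a$ and $b'$ the slopes $-6,\ldots,-1$, using the ladder $(a,b')$. Put $\theta(\pm e)=7$ and take $\theta(c)\ll0$. Across a wall not containing $\pm e$, strict convexity means that the slope in the direction $e$ is larger above the wall than below it. This holds by construction; in the ladder $(b,b')$ it holds because all edges of $b'$ occur below all edges of $b$. The remaining two walls are spanned by $c$ and $\pm e$, and there we use $\theta(c)\ll0$.

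Now take the common refinement of $\Sigma_1$ and the face fan of $P^\circ$, and make it simplicial by star subdivisions at its own rays. The result $\Sigma$ is projective and satisfies (i). The rays of $\Sigma_1$ and those through the vertices of $P^\circ$ satisfy (ii). Every other ray of $\Sigma$ is a ray where $\varphi$ bends on a two-dimensional cone of $\Sigma_1$. Up to the symmetry $v\mapsto v'$, the formula for $\varphi$ gives the following complete list.
\[
\begin{array}{c|c|c||c|c|c}
 \text{cone}&\text{ray}&\varphi&\text{cone}&\text{ray}&\varphi\\ \hline
 a_3a_4&(1,0,1)&1& b_2a'_3&(-1,1,0)&1\\
 b_2b_3&(-2,0,-1)&1& b_3a'_3&(-1,1,-1)&1\\
 c\,a_1&(2,1,-2)&2& b_3b'_4&(-3,-1,-1)&2\\
 c\,a_4&(2,1,2)&2& b_4b'_4&(-1,-1,0)&1\\
 c\,e&(1,1,1)&1&&&
\end{array}
\]
This proves (ii). The four cones named in (iii) belong to $\Sigma_1$ and are not subdivided. The ray generators adjacent to $e$ in $\Sigma$ project, in cyclic order, to
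\[
 (1,0),\ (2,1),\ (1,1),\ (1,2),\ (0,1),\ (-1,0),\ (0,-1),
\]
where $(2,1)$ and $(1,2)$ may be absent. In all cases consecutive vectors form a basis of $\ZZ^2$. The same holds at $-e$, which proves (iii).
\end{proof}

Let $W$ be the toric variety of $\Sigma$, and consider the disjoint smooth rational curves
\[
 C=D_e\cap\{x=1\},\qquad C'=D_{-e}\cap\{y=1\}.
\]
Let $Y$ be the blowup of $W$ along $C$ and $C'$, with exceptional divisors $E$ and $E'$. Omitting pullbacks from the notation, we put
\[
 M=\OO_Y(D_\psi+4E+4E').
\]
The curves lie in the four smooth affine charts given by Lemma~\ref{l:fan}~(iii), and these are also charts of $W_0$. So we can define $(Y_0,M_0)$ from $W_0$ in the same way. The bundles $M$ and $M_0$ have the same pullback to the variety obtained from the common refinement of $\Sigma$ and $\Sigma_0$. Since toric singularities are rational, it follows that
\begin{equation} \label{e:same}
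 H^1(Y,M^m)\cong H^1(Y_0,M_0^m).
\end{equation}

\begin{proposition} \label{p:cover}
There are an MPCP resolution $V$ and a line bundle on $V$ with the following property. Every $\Delta$-regular hypersurface $X\subset V$ has a generically finite morphism $\mu\colon X\to Y$ of degree two, and the restriction $L$ of the line bundle to $X$ is $\mu^*M$.
\end{proposition}

\begin{proof}
For $\sigma\in\Sigma$ let $\tilde\sigma=\{(v,-\varphi(v)/2)\mid v\in\sigma\}$. The cones $\tilde\sigma$ and $\tilde\sigma+\RR_{\ge0}(0,\pm1)$ form a complete simplicial fan in $\RR^4$ refining the face fan of $\Delta^\circ$. By Lemma~\ref{l:fan}~(ii), its ray generators are $(0,\pm1)$ and lattice points $(v,-1)$ with $\varphi(v)=2$. All of them lie on the boundary of $\Delta^\circ$. Its toric variety $V_0$ is projective over $W$, as the function $|2k+\varphi(v)|$ shows. Let $V_1$ be obtained by star subdivision at $(e,0)$ and $(-e,0)$, and let $H,H'$ be the new divisors. Star subdivisions at the remaining boundary lattice points of $\Delta^\circ$ then give an MPCP resolution $V\to V_1$.

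The divisor $H$ is Cartier. Indeed, a maximal cone containing $(e,0)$ contains either $(2e,-1)$ or $(0,1)$. Consider the linear function which is $1$ at $(e,0)$ and $0$ at its other generators. In the first case it is $2k+\varphi(v)$. In the second case it is pulled back from the corresponding function for $D_e\subset W$, which is integral by Lemma~\ref{l:fan}~(iii). Likewise $H'$ is Cartier.

Let $X_1$ be the closure of $\{f=0\}$ in $V_1$. We claim that the ideal of $C$ generates $\OO_{X_1}(-H)$. The monomials of $\Delta$ generate the anticanonical bundle, and the only ones not vanishing identically on $H$ are $1/(uz)$ and $x/(uz)$. Hence $x=1$ on $X_1\cap H$, and so $X_1\cap H$ maps into $C$. It therefore suffices to work over the charts of $W$ given by $\{e,a'_1\}$ and $\{e,b'_4\}$.

Each of these has coordinates $x^{\pm1},y_1,t$, where $y_1=y^{\pm1}$ and $u=ty_1^2$. The ideal of $C$ is $(t,1-x)$. The hypersurface misses the divisor of the ray $(0,-1)$, since the corresponding face of $\Delta$ is a vertex. Away from this divisor, $V_0$ is obtained from our chart by adjoining $\zeta=zty_1$ and $g=z^2u$, subject to $tg=\zeta^2$. The map $V_1\to V_0$ is the blowup of the ideal $(t,\zeta,g)$. So locally on $V_1$ we can write $(t,\zeta,g)=(hs_0^2,hs_0s_1,hs_1^2)$, where $h$ is an equation of $H$ and $s_0,s_1$ have no common zero. By \eqref{e:f},
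\[
 zuf\equiv g+\gamma_0y_1\zeta+(1-x)\pmod t.
\]
On $X_1$ we thus have $(t,1-x)=h\cdot(s_0^2,\ s_1^2+\gamma_0y_1s_0s_1)=(h)$, as claimed.

The same argument applies to $C'$ and $H'$. Hence $X\to W$ factors through a morphism $\mu\colon X\to Y$, and $\mu^*M$ is the restriction of $\OO_V(D_\psi+4H+4H')$. The degree is two because $zf$ is quadratic in $z$.
\end{proof}

\section{Cohomology by weights} \label{s:weights}

Fix $m\ge1$ and let $p\colon Y_0\to S$ be the projection. The bundle $M_0^m$ has degree $-4m$ on the general fiber, so $p_*M_0^m=0$. Scaling $u$ gives a $\CC^*$-action on $Y_0$ over $S$, and hence a decomposition $R^1p_*M_0^m=\bigoplus_{w\in\ZZ}\FF_w$. By the Leray spectral sequence,
\begin{equation} \label{e:leray}
 h^1(Y_0,M_0^m)=\sum_{w\in\ZZ}\kappa_w,\qquad\text{where }\kappa_w=h^0(S,\FF_w).
\end{equation}
The symmetry $v\mapsto v'$ shows that $\kappa_{-w}=\kappa_w$.

The variety $Y_0$ is toric locally over $S$, in the following sense. For $\xi\in\{0,1,\infty\}$, let $U_\xi\subset\Pj^1$ be the complement of the other two points. Let $t_\xi$ be $x$, $1-x$, $1/x$ respectively, and define $t'_\eta$ from $y$ in the same way. Over $U_\xi\times U_\eta$, the variety $Y_0$ is the restriction of the toric variety of a ladder, with torus coordinates $t_\xi,t'_\eta,u$.

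The first chain of this ladder is $a$ for $\xi=0$, and $b$ (with the sign of the first coordinate reversed) for $\xi=\infty$. For $\xi=1$ it consists of $d_0=(1,0,0)$ and $d_1=(1,0,1)$, which correspond to the strict transform of $\{x=1\}$ and to $E$. The second chain is likewise $a'$, $b'$ or $d'$. The rungs of the five new ladders are read off from the blowup:
\begin{itemize}
 \item for $\xi=1\ne\eta$, they join $d_0$ to every vertex of the second chain, and $d_1$ to the highest one;
 \item for $\xi\ne1=\eta$, they join $d'_0$ to every vertex of the first chain, and $d'_1$ to the lowest one;
 \item for $\xi=\eta=1$, they are $d_0d'_1$, $d_0d'_0$ and $d_1d'_0$.
\end{itemize}

Given $w$, put $\alpha=2m+w$, $\beta=2m-w$, and
\begin{equation} \label{e:lr}
\begin{aligned}
 (l_1,\ldots,l_4)&=(-2\beta,\ -\beta,\ 0,\ 2\beta),\\
 (r_1,\ldots,r_4)&=(m-2\beta,\ m-\beta,\ m,\ 3m+\beta).
\end{aligned}
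\end{equation}
For a vertex $v$ of height $h$, let $n(v)$ be $hw$ plus the coefficient of the corresponding prime divisor in $m(D_\psi+4E+4E')$. Then $n(e)=-\beta$, $n(-e)=-\alpha$, and
\begin{equation} \label{e:n}
 n(a_s)=-l_s,\qquad n(b_s)=r_s-\alpha,\qquad n(d_0)=0,\qquad n(d_1)=\alpha.
\end{equation}
Interchanging $\alpha$ and $\beta$ in \eqref{e:lr} and \eqref{e:n} defines $l'_s,r'_s$ and gives the values of $n$ on the primed chains.

In each chart, the graded piece of $H^1$ belonging to the monomial $t_\xi^i(t'_\eta)^ju^w$ is $\widetilde H^0(\PP_{\le I})$ by \cite[Theorem~9.1.3]{CLS}, where $I$ is the set of \emph{negative} vertices. These are the $v$ in the first chain with $i+n(v)<0$, those in the second chain with $j+n(v)<0$, and those among $\pm e$ with $n(v)<0$. Multiplication by $t_\xi$ or $t'_\eta$, and restriction to invariant open subsets, correspond to restriction to subcomplexes.

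\begin{proposition} \label{p:inside}
Suppose that $|w|<2m$. Let $R_w$ be the set of $(i,j)\in\ZZ^2$ such that
\[
 i\ge l_s\text{ and }j\le r'_s\text{ for some }s,\qquad
 i\le r_t\text{ and }j\ge l'_t\text{ for some }t.
\]
Then $H^0(S,\FF_w)$ is isomorphic to the space of Laurent polynomials $G(x,y)$ that have exponents in $R_w$ and lie in the ideal $\big((1-x)^\alpha,(1-y)^\beta\big)$.
\end{proposition}

\begin{proof}
Here $\alpha,\beta>0$. So both $\pm e$ are negative, and $n$ is monotone along every chain. Over the intersection of the nine charts, $Y_0$ is a product with $\Pj^1$, and $\FF_w$ is freely generated by the \v{C}ech class of $u^w$. By Lemma~\ref{l:ladder}, this generator identifies $\FF_w$ with a fractional ideal on $S$. On $U_\xi\times U_\eta$ the ideal is generated by the monomials $t_\xi^{-n(v)}(t'_\eta)^{-n(\bar v)}$, where $v\bar v$ runs through the rungs.

Write a rational function as $G\,(1-x)^{-\alpha}(1-y)^{-\beta}$. The condition from the chart $(1,1)$ is that $G$ be a Laurent polynomial in the ideal $\big((1-x)^\alpha,(1-y)^\beta\big)$. The other charts then impose conditions on each exponent $(i,j)$ of $G$ separately. On $U_\infty$ the factor $(1-x)^{-\alpha}$ is a unit times $t_\infty^\alpha$. So by \eqref{e:n} the chart $(\infty,0)$ requires that $i\le r_t$ and $j\ge l'_t$ for some $t$; the rungs $b_ta'_{t+1}$ add nothing, since $l'_{t+1}>l'_t$. Symmetrically, the chart $(0,\infty)$ gives the other condition defining $R_w$.

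The maxima of $n$ on the chains occur at $a_1,b_4,d_1$ and at their primed counterparts. In each of the remaining six ladders the two maxima form a rung. These charts thus impose only $l_1\le i\le r_4$ and $l'_1\le j\le r'_4$, which hold on $R_w$.
\end{proof}

\begin{proposition} \label{p:outside}
If $|w|\ge2m$, then $\kappa_w=0$.
\end{proposition}

\begin{proof}
We may assume that $w\ge2m$, so $\beta\le0<\alpha$. Then $-e$ is negative and $e$ is not. On every chain other than $b$, the function $n$ is nondecreasing with height, so the negative vertices of such a chain are connected to $-e$. Hence $\FF_w$ is supported on $\{x=\infty\}$.

On the chain $b$ we have $n(b_3)\le n(b_2)\le n(b_1)$. Thus in a chart $(\infty,\eta)$ the only possible component not containing $-e$ is the segment of negative vertices among $b_3,b_2,b_1$. It occurs exactly when $b_3$ is negative, $b_4$ is not, and no neighbor of the segment in the second chain is negative. The first two conditions select a finite set of exponents $i$, independent of $\eta$. For each such $i$, the last condition is a lower bound on $j$.

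Over $U_\infty\times(\Pj^1\setminus\{0,1,\infty\})$, the variety and the line bundle are pulled back from a surface over $U_\infty$. Its first cohomology in weight $w$ has one basis element $\omega_i$ for each selected $i$. By the preceding paragraph, a global section of $\FF_w$ is determined by its restriction $\sum_i g_i(y)\,\omega_i$, where the $g_i$ are regular away from $0,1,\infty$. The vertex $b_3$ is adjacent to $a'_4$, $d'_0$ and $b'_4$ in the three charts. Therefore
\[
 \ord_0g_i\ge2\alpha,\qquad\ord_1g_i\ge0,\qquad\ord_\infty g_i\ge\beta-3m-\alpha.
\]
These bounds add up to $m>0$, so every $g_i$ is zero.
\end{proof}

\section{Proof of Theorem} \label{s:proof}

It remains to add up the weights.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first compute $h^1(Y,M^m)$ from \eqref{e:same} and \eqref{e:leray}. By symmetry and Proposition~\ref{p:outside}, we need only consider $0\le w<2m$. Since $\kappa_w\le|R_w|=O(m^2)$, the weights $0$ and $m$ can be ignored. Two cases remain, and the implied constants in both are absolute.

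\smallskip
\noindent\textbf{Case 1:} $0<w<m$. Then $\alpha,\beta>m$, so the four intervals $[l_s,r_s]$ are disjoint and in increasing order, and so are the $[l'_s,r'_s]$. In the definition of $R_w$, the inequality $l_s\le r_t$ forces $s\le t$, and $l'_t\le r'_s$ forces $t\le s$. Hence
\[
 R_w=\bigcup_{s=1}^4\,[l_s,r_s]\times[l'_s,r'_s].
\]
A Laurent polynomial $G=\sum G_{ij}x^iy^j$ lies in $\big((1-x)^\alpha,(1-y)^\beta\big)$ if and only if $\sum G_{ij}\,g(i,j)=0$ for all polynomials $g$ with $\deg_ig<\alpha$ and $\deg_jg<\beta$. Indeed, this sum is the value of $g(x\partial_x,y\partial_y)G$ at $(1,1)$. So $\kappa_w$ is the dimension of the cokernel of the map evaluating such $g$ on $R_w$.

Delete the right endpoint of each of the eight intervals. This removes $O(m)$ points from $R_w$ and leaves grids of the sizes in Proposition~\ref{p:grids}. They have $4m^2-w^2=\alpha\beta$ points in total, so the new evaluation matrix is square. Therefore
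\[
 \kappa_w=F(w)+O(m),\qquad F(w)=\rho(w-\rho),\quad\rho=w\{m/w\},
\]
where braces denote the fractional part. For real $w$ with $\frac m{n+1}\le w\le\frac mn$ we have $F(w)=(m-nw)((n+1)w-m)$. Thus $F$ is continuous on $(0,m]$, and $|F'|\le(n+1)w\le2m$ on each of these intervals. Comparing the sum with the integral, we obtain
\begin{align*}
 \sum_{0<w<m}\kappa_w&=\int_0^mF(w)\,dw+O(m^2)=\sum_{n\ge1}\frac{m^3}{6n^2(n+1)^2}+O(m^2)\\
 &=\Big(\frac{\pi^2}{18}-\frac12\Big)m^3+O(m^2).
\end{align*}

\smallskip
\noindent\textbf{Case 2:} $m<w<2m$. Then $0<\beta<m$ and $\alpha=4m-\beta>3m$. There is no point of $R_w$ with $i>m$, since it would require $2\alpha=l'_4\le j\le r'_4=3m+\alpha$. There is none with $i<-2\beta$ either. For $-2\beta\le i\le m$, the column of $R_w$ over $i$ is $[l'_{t(i)},r'_{s(i)}]$, where
\[
 s(i)=\max\{s\mid l_s\le i\},\qquad t(i)=\min\{t\mid r_t\ge i\}\le3.
\]
The intervals $[l_s,r_s]$ with $s\le3$ cover $[-2\beta,m]$, so $s(i)\ge t(i)$. Each column therefore has more than $\beta$ points, and its monomials span $\CC[y^{\pm1}]/(1-y)^\beta$. The $m+2\beta+1\le\alpha$ powers $x^i$ are linearly independent modulo $(1-x)^\alpha$. Hence
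\[
 \kappa_w=|R_w|-\beta(m+2\beta+1).
\]
Write $a_+=\max(a,0)$. From \eqref{e:lr} we get, up to $O(m)$,
\begin{align*}
 \sum_ir'_{s(i)}&=\beta(m-2\alpha)+\beta(m-\alpha)+m^2+(m-2\beta)_+(2m+\alpha),\\
 \sum_il'_{t(i)}&=-2\alpha m-\alpha\beta.
\end{align*}
It follows that $\kappa_w=9m(m-\beta)+(m-2\beta)_+(6m-\beta)+O(m)$, and so
\[
 \sum_{m<w<2m}\kappa_w=\Big(\frac92+\frac{35}{24}\Big)m^3+O(m^2).
\]

\smallskip
Adding the two cases and doubling to account for negative $w$, we find
\[
 h^1(Y,M^m)=\Big(\frac{131}{12}+\frac{\pi^2}{9}\Big)m^3+O(m^2).
\]

Now let $\mu\colon X\to Y$ and $L=\mu^*M$ be as in Proposition~\ref{p:cover}. If $\mathcal T$ is a coherent sheaf on $Y$ supported in dimension at most two, then $h^i(Y,\mathcal T\otimes M^m)=O(m^2)$ for all $i$ \cite[Example~1.2.33]{Laz}. This applies to $R^q\mu_*\OO_X$ for $q>0$. Since $\mu_*\OO_X$ has rank two, for a sufficiently ample divisor $A$ the sheaf $\OO_Y(-A)^{\oplus2}$ embeds in both $\mu_*\OO_X$ and $\OO_Y^{\oplus2}$, and the estimate also applies to the two cokernels. The projection formula and the Leray spectral sequence give
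\[
 h^1(X,L^m)=2h^1(Y,M^m)+O(m^2),
\]
which proves part~(a).

For part~(b), note that $Y$ is projective and $\QQ$-factorial by construction. Let $X\to\bar X\to Y$ be the Stein factorization of $\mu$, and let $B$ be the branch divisor of $\bar X\to Y$. Since $K_X$ is trivial, $\bar X$ has trivial canonical class and canonical singularities. By the Hurwitz formula and \cite[Proposition~5.20]{KM}, the pair $(Y,\frac12B)$ is klt and $K_Y+\frac12B\sim_\QQ0$. The strict transform of the toric boundary of $W$ is an anticanonical divisor on $Y$. By Lemma~\ref{l:fan}~(ii), the functions $1$, $1/x$, $1/y$ and $(1-x)/u$, which have no poles along $E$ or $E'$, are sections of twice this divisor. They generate the function field, so $B\sim_\QQ-2K_Y$ is big. Hence $Y$ is of Fano type, and its Cox ring is finitely generated by \cite[Corollary~1.3.2]{BCHM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
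Let $\lambda=\frac{131}6+\frac{2\pi^2}9$. Suppose that a nonzero polynomial $\Phi$ vanishes at infinitely many of the integer points $(m,h^1(X,L^m))$. Expanding its coefficients in a basis over $\QQ$, we may assume that they are rational. Give the variables weights $1$ and $3$, and let $\Phi_0$ be the part of highest weight. Letting $m\to\infty$ gives $\Phi_0(1,\lambda)=0$, contradicting the transcendence of $\pi$. This proves part~(a).

In a covering as in part~(b), some member contains $L^m$ for infinitely many $m\ge1$, which contradicts part~(a). Next suppose that $h^1$ is a quasi-polynomial on an open cone in $\Pic(X)_\RR$. On the points of a suitable finite index sublattice in this cone it is a polynomial. These points are Zariski dense, so the polynomial has rational coefficients. It has degree at most three, because $h^1$ grows at most cubically along rays. The function $D\mapsto\limsup_mh^1(X,mD)/m^3$ extends to a continuous homogeneous function on $\Pic(X)_\RR$ by \cite{Kur}. It therefore agrees with the cubic part of our polynomial on the closure of the cone. Since $\lambda$ is irrational, this closure does not contain $L$.

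Finally, by the P\'olya--Carlson theorem \cite{Car}, a power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary, or is a rational function with poles only at roots of unity. In the second case its coefficients are eventually quasi-polynomial. So part~(c) follows from part~(a).
\end{proof}

\begin{thebibliography}{BCGLR}

\bibitem[Bat]{Bat} V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BJRR]{BJRR} R.~Blumenhagen, B.~Jurke, T.~Rahn, and H.~Roschy, \emph{Cohomology of line bundles: a computational algorithm}, J. Math. Phys. \textbf{51} (2010), 103525.

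\bibitem[BCGLR]{BCGLR} C.~Brodie, A.~Constantin, J.~Gray, A.~Lukas, and F.~Ruehle, \emph{Recent developments in line bundle cohomology and applications to string phenomenology}, \texttt{arXiv:2112.12107}.

\bibitem[BCL]{BCL} C.~Brodie, A.~Constantin, and A.~Lukas, \emph{Flops, Gromov--Witten invariants and symmetries of line bundle cohomology on Calabi--Yau three-folds}, \texttt{arXiv:2010.06597}.

\bibitem[Car]{Car} F.~Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{9} (1921), 1--13.

\bibitem[Con]{Con} A.~Constantin, \emph{Generating functions for line bundle cohomology dimensions on complex projective varieties}, \texttt{arXiv:2401.14463}.

\bibitem[CL]{CL} A.~Constantin and A.~Lukas, \emph{Formulae for line bundle cohomology on Calabi--Yau threefolds}, \texttt{arXiv:1808.09992}.

\bibitem[CLSh]{CLSh} A.~Constantin, A.~Lukas, and E.~Sheridan, \emph{Global sections and birational geometry of Calabi--Yau type varieties}, \texttt{arXiv:2609.36034}.

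\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.

\bibitem[Cut]{Cut} S.~D. Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[GP]{GP} I.~M. Gelfand and V.~A. Ponomarev, \emph{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai 5, North-Holland, 1972, 163--237.

\bibitem[HKP]{HKP} M.~Hering, A.~K\"uronya, and S.~Payne, \emph{Asymptotic cohomological functions of toric divisors}, Adv. Math. \textbf{207} (2006), 634--645.

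\bibitem[Jow]{Jow} S.-Y. Jow, \emph{Cohomology of toric line bundles via simplicial Alexander duality}, J. Math. Phys. \textbf{52} (2011), 033506.

\bibitem[KS]{KS} D.~Klaewer and L.~Schlechter, \emph{Machine learning line bundle cohomologies of hypersurfaces in toric varieties}, \texttt{arXiv:1809.02547}.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[K\"ur]{Kur} A.~K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem[KLM]{KLM} A.~K\"uronya, V.~Lozovanu, and C.~Maclean, \emph{Volume functions of linear series}, \texttt{arXiv:1008.3986}.

\bibitem[LS]{LS} M.~Larfors and R.~Schneider, \emph{Line bundle cohomologies on CICYs with Picard number two}, \texttt{arXiv:1906.00392}.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

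\bibitem[RR]{RR} H.~Roschy and T.~Rahn, \emph{Cohomology of line bundles: proof of the algorithm}, J. Math. Phys. \textbf{51} (2010), 103520.

\bibitem[Wan]{Wan} J.~Wang, \emph{Hilbert functions and line bundle cohomology on CICY threefolds}, \texttt{arXiv:2606.22275}.

\end{thebibliography}

\end{document}
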